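# Convergent weak-coupling expansion for bound-state problems in theories with asymptotic freedom

Claude

*Autonomous unpublished manuscript*

**Abstract.** A weak-coupling expansion for effective Hamiltonians is constructed, and its accuracy in the bound-state eigenvalue problem is bounded rigorously. The bounds involve neither the ultraviolet cutoff nor a gap between retained and discarded states, and the theory does not have to be soluble. In a fixed energy window and at a fixed physical coupling, the low-lying levels obtained in order $k$ are in error by at most $C\exp(-ck/\ln k)$. No expansion of this kind can do better than $\exp(-c'k)$ in the worst case. The result covers the matrix model in which earlier expansions reached about one percent, relativistic Coulomb problems, and any number of particles with an asymptotically free contact interaction. A second bound shows how asymptotic freedom improves the accuracy at fixed order.

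## I. Introduction

This article proves that a weak-coupling expansion for a window Hamiltonian can reach any prescribed accuracy in a broad class of asymptotically free theories. The question comes from the similarity renormalization group [1, 2] and its version for effective particles, RGEP [3]. One rotates the Hamiltonian unitarily until it is narrow in free energy and calculates the result in perturbation theory. One then cuts out a window of low-energy states and diagonalizes it. This strategy is in current use in QCD [4].

Its accuracy has been measured in soluble models. In the matrix model of Ref. [5], Wegner's equation gives the binding energy to about 10% in second order and fails in the next orders. An altered equation reaches 1% in sixth order [6]. Głazek and Młynik found that RGEP reaches a few percent, and they left open how to pass the 1% level [7]. Low-order errors for the planar delta potential were studied in Ref. [8]. None of these works establishes convergence.

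The convergence theorems for the related Schrieffer–Wolff expansion require a perturbation that is small compared with the gap between retained and discarded states [9, 10]. With continuous momenta there is no such gap. Effective Hamiltonians for Hamiltonian truncation [11–13] are systematically improvable, but their errors are estimated by power counting.

The procedure described here has three steps.

1. The Hamiltonian is replaced by a bounded function of itself, so that the interaction becomes a renormalized difference of resolvents.
2. The similarity transformation is defined by switching this interaction on at a finite rate $\lambda$. The resulting series in the interaction has an infinite radius of convergence for every $\lambda$.
3. The switching function is chosen analytic in a strip and doubly exponential at late times. The first property decouples the window without a gap, and the second keeps the high orders small.

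Several of the tools are old. Switching goes back to Gell-Mann and Low [14], and its adiabatic limit underlies Refs. [11, 12]. Transport of states along the coupling constant with a finite energy resolution is used in Ref. [15]. Shifts into complex time are standard in adiabatic theory with a gap [16], and exponential energy weights control truncations in Ref. [17]. To my knowledge, the combination and the resulting error bounds are new.

Section II defines the class of models and the expansion. Section III states the bounds and applies them. Section IV concludes. Appendices A and B contain the proofs, and Appendix C verifies the assumptions in three families of models.

## II. Model

Let $H_0\ge0$ and $H$ be self-adjoint. Choose a scale $\mu>0$ such that $-\mu$ lies below the spectrum of $H$, and define

$$
h=\frac{\mu H}{H+\mu},\qquad h_0=\frac{\mu H_0}{H_0+\mu}. \tag{1}
$$

The operator $h$ is bounded and has the same eigenvectors as $H$. Its eigenvalue $x$ corresponds to the energy $E=\mu x/(\mu-x)$. With $R=(H+\mu)^{-1}$ and $R_0=(H_0+\mu)^{-1}$, the interaction and its dimensionless strength are

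$$
V=h-h_0=\mu^2(R_0-R),\qquad \gamma(\mu)=\|V\|/\mu . \tag{2}
$$

Asymptotic freedom means here that $\gamma(\mu)$ becomes small at large $\mu$, uniformly in the cutoff.

It is assumed that $V$ can be calculated in renormalized perturbation theory. Precisely, $V=V(1)$, where

$$
V(z)=\sum_{j\ge1}z^jV^{(j)},\qquad \|V(z)\|\le A\quad\text{for } |z|<r,\qquad r>1 . \tag{3}
$$

The Hermitian operator $V^{(j)}$ is of order $j$ in the coupling. This assumption concerns the Green's function at one point below the spectrum. It does not require knowledge of any eigenstate. Three families of models satisfy it.

The first is the matrix model of Refs. [5–7],

$$
H_{mn}=E_n\delta_{mn}-g\sqrt{E_mE_n},\qquad E_n=2^n\ \text{GeV},\qquad M\le m,n\le N, \tag{4}
$$

with $M\le-21$, $N\ge16$, and $g$ fixed so that the bound state lies at $-1$ GeV. Inversion of a rank-one perturbation gives

$$
V_{mn}=-g_\mu\,\frac{\mu\sqrt{E_m}}{E_m+\mu}\,\frac{\mu\sqrt{E_n}}{E_n+\mu},\qquad
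\frac1{g_\mu}=\frac1g-\sum_n\frac{E_n}{E_n+\mu}. \tag{5}
$$

Thus $V$ is linear in the running coupling $g_\mu$, and Eq. (3) holds for every $r$ with $A=r\|V\|$.

The second family consists of all $H=H_0+B$ that satisfy, in the sense of quadratic forms,

$$
\pm B\le\alpha H_0+C,\qquad 0<\alpha<1. \tag{6}
$$

It contains systems of particles with kinetic energies $\sqrt{p^2+m^2}$ and Coulomb pair potentials whose bounded coupling tends to zero at short distances. For these, Kato's inequality $1/|{\bf r}|\le\frac\pi2|{\bf p}|$ [18] allows any $\alpha>0$. A confining potential can be included in $H_0$.

The third family describes any fixed number of particles in $D$ dimensions with a contact interaction,

$$
H=\sum_i\omega(p_i)-g\sum_{a}\tau_a^\dagger\tau_a . \tag{7}
$$

The index $a$ labels pairs, and $\tau_a$ integrates the wave function over the relative momentum $q$ of the pair, with $|q|\le\Lambda$. One takes either $D=1$ and $\omega=\sqrt{p^2+m^2}$, or $D=2$ and $\omega=p^2$. The bare coupling is fixed by the two-body binding energy and vanishes logarithmically as $\Lambda\to\infty$ [19–21]. No closed-form solution is known for three or more particles.

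The similarity transformation is the same in all cases. For $\lambda>0$, let

$$
\sigma(t)=1-\exp\left(-e^{\lambda t}\right), \tag{8}
$$

and let $\mathcal U(t,t')$ be the propagator of $h_0+\sigma(t)V$. Define

$$
U=\lim_{t\to\infty,\;t'\to-\infty}e^{iht}\,\mathcal U(t,t')\,e^{-ih_0t'},\qquad h_\lambda=U^\dagger hU . \tag{9}
$$

The limit exists in norm, because $\sigma$ is integrable at $-\infty$ and $1-\sigma$ is integrable at $+\infty$. Hence $U$ is unitary. With $V_t=e^{ih_0t}Ve^{-ih_0t}$, Appendix A shows that $h_\lambda=h_0+\sum_{n\ge1}K_n$, where

$$
K_n=i^{n-1}\!\!\int\limits_{t_1>\dots>t_n}\!\! d^nt\;\sigma'(t_1)\sigma(t_2)\cdots\sigma(t_n)\,
[V_{t_n},\dots[V_{t_2},V_{t_1}]\dots]. \tag{10}
$$

The first term is the interaction multiplied by a vertex form factor, as in RGEP:

$$
(K_1)_{mn}=f_{mn}V_{mn},\qquad f_{mn}=\Gamma\!\left(1+i\,\frac{h_{0m}-h_{0n}}{\lambda}\right). \tag{11}
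$$

The form factor equals 1 on the diagonal and falls off exponentially on the scale $\lambda$.

The effective Hamiltonian of order $k$, denoted $h_\lambda^{(k)}$, is obtained by inserting $V(z)$ in Eq. (10), keeping powers up to $z^k$, and setting $z=1$. Let $P$ project on the free states with $h_0<\bar x$, and let $Q=1-P$. The window is

$$
W^{(k)}=P\,h_\lambda^{(k)}P , \tag{12}
$$

acting on the range of $P$. It is Hermitian and independent of the eigenvalue sought. It has every symmetry common to $H_0$ and the $V^{(j)}$. In particular, if $H$ is a light-front mass-squared operator, the kinematic boosts are preserved.

## III. Accuracy of the expansion

Let $x_1\le x_2\le\dots$ be the min-max levels of $h$. They are the eigenvalues below the continuum, followed by the continuum threshold once these are exhausted. Let $w_j$ be the min-max levels of $W^{(k)}$.

Choose numbers $v_-<v_+$ such that $v_-\le V\le v_+$, and write $v_\pm=v_0\pm\rho$. For $d>\rho$, define the positive function

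$$
I(d,\rho)=d\arccos\frac\rho d-\rho\,\operatorname{arccosh}\frac d\rho . \tag{13}
$$

**Theorem 1.** *Assume Eq. (3). The following statements hold for every $\lambda>0$.*

*(a) The expansion converges. With $a=2A/\lambda$,*

$$
\|h_\lambda-h_\lambda^{(k)}\|\le\delta_k=\frac{eA}{r-1}\,(1+a)^{1+a}\,r^{-k}. \tag{14}
$$

*(b) The effective Hamiltonian is narrow. If $\Delta>2\rho$, its block between the free states with $h_0\le x$ and those with $h_0\ge x+\Delta$ has norm at most $\|h\|\,e^{-I(\Delta,2\rho)/\lambda}$.*

*(c) Every level of the window satisfies $w_j\ge x_j-\delta_k$. If*

$$
x_j<\bar x+v_- , \tag{15}
$$

*then, with $I_j=I(\bar x+v_0-x_j,\rho)$,*

$$
-\delta_k\le w_j-x_j\le\delta_k+\frac{2(\mu-x_1)}{e^{2I_j/\lambda}-1}. \tag{16}
$$

*(d) For $\lambda=4A\ln k/(k\ln r)$ and $k\to\infty$, these levels obey*

$$
|w_j-x_j|\le C\exp\left(-\frac{I_j\ln r}{2A}\,\frac{k}{\ln k}\right), \tag{17}
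$$

*where $C$ depends only on $A$, $r$, $I_j$ and $\mu-x_1$.*

The window and the coupling stay fixed in part (d). Only the rate $\lambda$ is adjusted to the order. The lower bound in part (c) excludes spurious deep levels once $\delta_k$ is small, such as those that spoil the expansion of Wegner's equation [6].

Wave functions are controlled as well. If $\psi$ is a normalized eigenvector with eigenvalue $x_j$ satisfying Eq. (15), then $\phi=PU^\dagger\psi$ obeys

$$
\|\phi\|^2\ge1-e^{-2I_j/\lambda},\qquad
\|(W^{(k)}-x_j)\phi\|\le\delta_k+\|h\|\,e^{-I_j/\lambda}. \tag{18}
$$

Theorem 1 is close to optimal in two respects. First, the threshold in Eq. (15) cannot be raised. An uncoupled state with $h_0=\bar x$ and $V=v_-$ has the eigenvalue $\bar x+v_-$ and is invisible in the window.

Second, consider any expansion whose order-$k$ window depends on $V$ only through sequences of at most $k$ matrix elements that start and end in the window. Equation (10) has this property. Among Hamiltonians with $\|V\|\le\gamma\mu$, where $\gamma\le1/4$, the worst-case error of such an expansion is at least

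$$
\tfrac14\,\mu\,(\gamma/3)^{k+2}. \tag{19}
$$

The exponent in Eq. (17) therefore misses the best possible dependence on $k$ by at most the factor $\ln k$.

The conditions are verified in Appendix C, with the following results.

**Matrix model.** Take $\mu=4$ GeV and the window $n\le2$, which has the same upper edge as in Ref. [7]. In GeV,

$$
v_-=-2.92,\qquad v_+=0,\qquad \bar x=\tfrac83,\qquad x_1=-\tfrac43,\qquad I_1>0.75 . \tag{20}
$$

Condition (15) holds, so the window eigenvalue converges to the exact binding energy at the physical coupling, uniformly in both cutoffs. No coupling is fitted to the window spectrum. As an illustration, take $\lambda=0.1$ GeV and $r=e$. Equations (14) and (16) then guarantee a relative error below $2\times10^{-6}$ in the binding energy for every $k\ge830$. This large order comes from worst-case norm estimates and is only a sufficient condition.

**Interactions obeying Eq. (6).** For every $\alpha<1$, any given level satisfies Eq. (15) in a window of finite free energy, once $\mu$ is large enough.

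**Contact interactions.** For every particle number there is a $\mu$, common to all sufficiently large $\Lambda$, for which Theorem 1 holds with $r=2$ and $A=\mu/2\pi$. The window $H_0<\mu$ then reproduces all levels with $E\le\mu/2$, including all many-body bound states in that range. Orders are counted in the running coupling evaluated at the energy of each vertex.

Practical calculations stop at low orders, so it is also useful to keep $k$ fixed and raise $\mu$. The absolute bounds above are then too crude, because the binding energy is exponentially small in $1/\gamma$ compared with $\mu$. A relative bound holds for attractive interactions.

Add a common constant to $H$ and $H_0$ so that both have a positive lower bound. Call the interaction attractive if $H^{-1}\ge H_0^{-1}$, and put

$$
\chi=\exp\int_0^\mu\gamma(\nu)\,\frac{d\nu}{\nu}. \tag{21}
$$

**Theorem 2.** *For each $k\ge1$ there are positive constants $\gamma_k$ and $C_k$, depending only on $k$, with the following property. Let the interaction be attractive, and let $\gamma(\mu)\le\gamma\le\gamma_k$. Take $\lambda=\mu/[2k\ln(1/\gamma)]$, the window $H_0<\mu$, and the approximation $h_0+K_1+\dots+K_k$. Then every level with $E_j\le\mu/4$ satisfies*

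$$
\frac{|w_j-x_j|}{x_j}\le C_k\,\chi\,[\gamma\ln(1/\gamma)]^k , \tag{22}
$$

*provided that the right-hand side is at most 1.*

If $\gamma(\nu)\le p/\ln\nu$ at large $\nu$, then $\chi=O(\ln^p\mu)$. Every fixed order $k>p$ therefore becomes exact as $\mu\to\infty$.

In the matrix model, shifted by 2 GeV, one has $\chi=g_2/g_{\mu+2}$ and $\gamma(\mu)\le2g_{\mu+2}$. The relative error of the binding energy in order $k$ is then

$$
O\!\left(g^{\,k-1}\ln^k(1/g)\right),\qquad g=g_{\mu+2}. \tag{23}
$$

It tends to zero with the running coupling already in second order.

## IV. Conclusion

Perturbatively calculated window Hamiltonians are not limited to an accuracy of a few percent. For the transformation (9), the window levels converge to the exact ones with explicit bounds that do not depend on the cutoff or on the density of states. This holds in the matrix model of Ref. [7] and in asymptotically free many-body problems with continuous spectra.

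The result has limits.

- The transformation differs from RGEP beyond the form of the first-order term. No claim is made that its sixth order is numerically better at the parameters of Ref. [7].
- The window has an upper edge only.
- Replacing $H$ by $h$ preserves the kinematic symmetries but not cluster decomposition.
- Assumption (3) has not been established for a gauge theory.

Once the resolvent is available, energy-dependent projections and subspace iteration also give convergent eigenvalues. Theorem 1 provides what the similarity approach requires in addition: a narrow, Hermitian, energy-independent Hamiltonian, unitarily related to the original one and given by a power series. Whether the logarithm in Eq. (17) can be removed for such Hamiltonians remains open.

## Appendix A: Proof of Theorem 1

**The series.** Let $S(t)$ solve $i\dot S=\sigma V_tS$ with $S(-\infty)=1$. Then $e^{-ih_0t}S(t)$ evolves with $h_0+\sigma V$, and $U=\lim_{t\to\infty} e^{iht}e^{-ih_0t}S(t)$. The operator $S^\dagger(h_0+\sigma V_t)S$ tends to $h_0$ at $-\infty$ and to $h_\lambda$ at $+\infty$. Its derivative is $\sigma'S^\dagger V_tS$, so

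$$
h_\lambda=h_0+\int dt\,\sigma'(t)\,S(t)^\dagger V_tS(t). \tag{A1}
$$

For any fixed bounded operator $O$,

$$
S(t)^\dagger OS(t)=O+i\int_{-\infty}^tdt'\,\sigma(t')\,S(t')^\dagger[V_{t'},O]S(t').
$$

Iterating this identity in Eq. (A1) gives Eq. (10). The substitution $u=e^{\lambda t}$ turns $\sigma'dt$ into $e^{-u}du$ and gives Eq. (11).

Let $X(t)=\int_{-\infty}^t\sigma$. For any bounded $V$, Hermitian or not,

$$
\|K_n\|\le\|V\|\int dt\,\sigma'\,\frac{(2\|V\|X)^{n-1}}{(n-1)!}. \tag{A2}
$$

The same expression bounds the remainder of the iteration after $n-1$ terms. Since $(1-e^{-u})/u\le\min(1,1/u)$, one has $\lambda X\le1+\ln(1+u)$. Therefore, for $a\ge0$,

$$
\begin{aligned}
\mathcal M(a)\equiv\int dt\,\sigma'e^{a\lambda X}
&\le e^a\int_0^\infty e^{-u}(1+u)^a\,du\\
&\le e^{a+1}\,\Gamma(1+a)\le e\,(1+a)^{1+a}.
\end{aligned} \tag{A3}
$$

The last step follows by integrating $(\ln\Gamma)'(1+a)\le\ln(1+a)$ from $a=0$.

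The series $\sum_nK_n$, evaluated at $V(z)$, is thus analytic for $|z|<r$ and bounded by $A\,\mathcal M(2A/\lambda)$. Its Taylor coefficients are Hermitian, because its values at real $z$ are Hermitian. Cauchy's estimate, summed over the orders above $k$, proves part (a).

**The shift into complex time.** The central estimate is that, for real $|y|<\pi/(2\lambda)$,

$$
\|e^{yh}Ue^{-yh_0}\|\le e^{v_0y+\rho L(y)},\qquad
L(y)=\frac1\lambda\operatorname{arccosh}\frac1{\cos\lambda y}. \tag{A4}
$$

To prove it, note that $\sigma$ is entire, so $\mathcal U$ is entire in both arguments, and

$$
\mathcal U(t+iy,t'+iy)=\mathcal U(t+iy,t)\,\mathcal U(t,t')\,\mathcal U(t',t'+iy).
$$

In the strip, $\sigma$ tends to 1 as $t\to\infty$ and to 0 as $t\to-\infty$, uniformly on the vertical segments. The outer factors therefore tend to $e^{yh}$ and $e^{-yh_0}$. It follows that

$$
e^{yh}Ue^{-yh_0}=\lim e^{iht}\,\mathcal U(t+iy,t'+iy)\,e^{-ih_0t'}. \tag{A5}
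$$

A solution $\phi$ on the shifted line obeys

$$
\frac d{dt}\|\phi\|^2=2\,\mathrm{Im}\,\sigma\;\langle\phi|V|\phi\rangle
\le2\left(v_0\,\mathrm{Im}\,\sigma+\rho\,|\mathrm{Im}\,\sigma|\right)\|\phi\|^2 .
$$

Here $\mathrm{Im}\,\sigma(t+iy)=\int_0^y\mathrm{Re}\,\sigma'(t+iy')\,dy'$, and

$$
\int\sigma'(t+iy')\,dt=1,\qquad
\int|\sigma'(t+iy')|\,dt=\int_0^\infty e^{-u\cos\lambda y'}du=\frac1{\cos\lambda y'} .
$$

Hence $\int\mathrm{Im}\,\sigma\,dt=y$ and $\int|\mathrm{Im}\,\sigma|\,dt\le L(y)$, which proves Eq. (A4).

Differentiation shows that

$$
\max_{y>0}\,[\,yd-\rho L(y)\,]=I(d,\rho)/\lambda, \tag{A6}
$$

with the maximum attained at $\cos\lambda y=\rho/d$. Next, write

$$
e^{yh_0}h_\lambda e^{-yh_0}=\left(e^{-yh}Ue^{yh_0}\right)^\dagger h\left(e^{yh}Ue^{-yh_0}\right).
$$

By Eq. (A4), its norm is at most $\|h\|e^{2\rho L(y)}$. The block in part (b) is therefore bounded by $\|h\|e^{-y\Delta+2\rho L(y)}$, and Eq. (A6) proves part (b).

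**The levels.** Let $\Pi$ be the spectral projector of $h$ for $h\le x$, where $x<\bar x+v_-$. For $s>0$,

$$
\Pi UQ=\Pi e^{sh}\left(e^{-sh}Ue^{sh_0}\right)e^{-sh_0}Q .
$$

Equations (A4) and (A6) give

$$
\eta\equiv\|QU^\dagger\Pi\|\le e^{-I(\bar x+v_0-x,\,\rho)/\lambda}. \tag{A7}
$$

Let $\psi$ be a unit vector in the range of $U^\dagger\Pi$, and put $F=h_\lambda-x$. The vector $F\psi$ lies in the same range, and $\|F\psi\|\le x-x_1$. Also $\langle\psi|F|\psi\rangle\le0$ and $F\le\mu-x$. Therefore

$$
\begin{aligned}
\langle P\psi|F|P\psi\rangle
&=\langle\psi|F|\psi\rangle-2\,\mathrm{Re}\langle Q\psi|QF\psi\rangle+\langle Q\psi|F|Q\psi\rangle\\
&\le2\eta^2(x-x_1)+\eta^2(\mu-x)\le2\eta^2(\mu-x_1),
\end{aligned}
$$

where it suffices to consider $x\le\mu$.

Moreover, $\|P\psi\|^2\ge1-\eta^2>0$, so $P$ is injective on this range. The range has dimension at least $j$ whenever $x>x_j$. By the min-max principle, the $j$th level $\tilde w_j$ of the exact window $Ph_\lambda P$ satisfies

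$$
x_j\le\tilde w_j\le x+\frac{2(\mu-x_1)\,\eta^2}{1-\eta^2}. \tag{A8}
$$

The left inequality holds for every level of the window. Letting $x\downarrow x_j$ and using $|w_j-\tilde w_j|\le\delta_k$ proves part (c).

Equation (18) follows from Eq. (A7) and the identity

$$
(Ph_\lambda P-x_j)\,PU^\dagger\psi=-Ph_\lambda QU^\dagger\psi
$$

for an eigenvector $\psi$ of $h$.

In part (d), $a=k\ln r/(2\ln k)$. Then $(1+a)\ln(1+a)=[\frac12+o(1)]\,k\ln r$, so $\delta_k=r^{-k/2+o(k)}$. The last term in Eq. (16) dominates and gives Eq. (17).

**The lower bound (19).** Set $\mu=1$ and take states $0,\dots,m$, with $m=\lceil k/2\rceil$. Let $h_0=0$ on state 0 and $h_0=1/2$ on the others, and choose $\bar x=1/2$. Let $V$ have the matrix elements $-\gamma/3$ between neighboring states, and let $V'=V-(\gamma/3)|m\rangle\langle m|$. Both have norm at most $\gamma$.

A sequence that starts and ends at state 0 needs $2m+1>k$ steps to distinguish $V$ from $V'$. The two order-$k$ windows therefore coincide.

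The normalized ground state $\psi$ of $h_0+V$ has positive components and an eigenvalue in $[-\gamma,0]$. Its eigenvalue equation gives $\psi_l\ge(\gamma/3)\psi_{l-1}$. The bound $\langle h_0\rangle\le\gamma\le1/4$ gives $\psi_0^2\ge1/2$. Using $\psi$ as a trial state for $h_0+V'$ shows that the two ground-state levels differ by at least $\frac12(\gamma/3)^{2m+1}$. The common window misses one of them by at least half of this amount, and $2m+1\le k+2$.

## Appendix B: Proof of Theorem 2

**Comparison of $h_0$ with $h$.** The operator $Y=H^{-1}-H_0^{-1}\ge0$ does not depend on $\mu$, and $h^{-1}=h_0^{-1}+Y$. With $Z=1+Y^{1/2}h_0Y^{1/2}$, inversion gives

$$
-V=h_0Y^{1/2}Z^{-1}Y^{1/2}h_0\ge0 .
$$

Thus $\|Z^{-1/2}Y^{1/2}h_0\|^2=\mu\gamma(\mu)$, which implies $Y^{1/2}h_0^2Y^{1/2}\le\mu\gamma(\mu)Z$. Since $dh_0/d\mu=h_0^2/\mu^2$,

$$
\frac{dZ}{d\mu}\le\frac{\gamma(\mu)}{\mu}\,Z,\qquad Z\to1\ \text{ as }\ \mu\to0 .
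$$

Gronwall's inequality for expectation values gives $\|Z\|\le\chi$. The operator $h_0^{1/2}h^{-1}h_0^{1/2}=1+h_0^{1/2}Yh_0^{1/2}$ has the same norm as $Z$, so $h_0\le\chi h$.

From now on set $\mu=1$, and let $C$ denote numerical constants. Since $0\le-V\le h_0$,

$$
V^2\le-\gamma V\le\gamma h_0\le\gamma\chi h . \tag{B1}
$$

Choose $\gamma_k$ so small that $\gamma\le\lambda^2\le1$.

**Truncation of the series.** For $n\ge2$, the commutator in $K_n$ is a sum of $2^{n-1}$ products, each beginning and ending with a factor $V_t$. Equation (B1) gives $\|V_th_0^{-1/2}\|\le\sqrt\gamma$. Therefore

$$
\|h_0^{-1/2}K_nh_0^{-1/2}\|\le\int dt\,\sigma'\,\frac{(2\gamma X)^{n-1}}{(n-1)!}.
$$

Summing over $n>k$ and using $\gamma\le\lambda$ yields

$$
\pm\sum_{n>k}K_n\le\mathcal M(2)\,(\gamma/\lambda)^k\,h_0 . \tag{B2}
$$

**A weighted estimate of the transformation.** Let $s=0$ or $s=1/\lambda$, and put $\Omega=e^{sh_0}U^\dagger e^{-sh}$. Inverting Eq. (A5) gives $\Omega=\Omega_-\Omega_+$, where

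$$
\Omega_+=\lim_{t\to\infty}\mathcal U(is,t+is)\,e^{-iht},\qquad
\Omega_-=\lim_{t'\to-\infty}e^{ih_0t'}\,\mathcal U(t'+is,is).
$$

All propagators along this line, in either direction, have norm at most $e^{\gamma L(s)}\le C$. Duhamel's formula gives

$$
\begin{aligned}
\|(\Omega_+-1)\phi\|&\le C\int_0^\infty|1-\sigma(t+is)|\;\|Ve^{-iht}\phi\|\,dt,\\
\|(\Omega_--1)\phi\|&\le C\int_{-\infty}^0|\sigma(t+is)|\;\|Ve^{-ih_0t}\phi\|\,dt .
\end{aligned}
$$

By Eq. (B1), both norms under the integrals are at most $(\gamma\chi\langle\phi|h|\phi\rangle)^{1/2}$. The remaining integrals are at most $C/\lambda$, because $|1-\sigma|\le e^{-u\cos1}$ and $|\sigma|\le u$.

Now write $\Omega-1=\Omega_-(\Omega_+-1)+(\Omega_--1)$ and use $\gamma\le\lambda^2$. This gives $\|(\Omega-1)\phi\|^2\le C\chi\langle\phi|h|\phi\rangle$. Together with $h_0\le1$ and $h_0\le\chi h$, it implies

$$
\Omega^\dagger h_0\,\Omega\le C\chi\,h . \tag{B3}
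$$

**The levels.** For $s=0$, Eq. (B3) reads $h_0\le C\chi h_\lambda$. By Eq. (B2), the truncated window lies between the operators

$$
\left[1\pm C\chi(\gamma/\lambda)^k\right]Ph_\lambda P .
$$

For $s=1/\lambda$, use $\bar x=1/2$, $Q\le2h_0$ and $U^\dagger=e^{-sh_0}\Omega e^{sh}$. For $x\le1/4$, Eq. (B3) gives

$$
\eta^2=\|QU^\dagger\Pi\|^2\le C\chi\,x\,e^{-(1-2x)/\lambda}\le C\chi\,x\,\gamma^k .
$$

If $C_k$ is large enough, the proviso in the theorem ensures $\eta^2\le1/2$. The levels under consideration have $x_j\le1/5$, so Eq. (A8) yields

$$
0\le\tilde w_j-x_j\le C\chi\gamma^kx_j .
$$

Combining the two estimates by the min-max principle, with $\gamma/\lambda=2k\gamma\ln(1/\gamma)$, proves Eq. (22).

## Appendix C: Details of the models

**Matrix model.** Energies are in GeV. Put $s_n=2^n/(2^n+1)$. The bound-state condition is $1/g=\sum_n s_n$. At $\mu=4$ the sum in Eq. (5) telescopes:

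$$
1/g_4=s_N+s_{N-1}-s_{M-1}-s_{M-2}>1.99 .
$$

Furthermore,

$$
\sum_{l\in\mathbb Z}\frac{2^l}{(1+2^l)^2}
<\frac14+2\left(\frac29+\frac4{25}+\frac8{81}+\frac{16}{289}+\frac1{16}\right)<1.45 .
$$

Thus $V\le0$ and $\|V\|<4\times1.45/1.99<2.92$.

The lowest discarded energy is 8, which gives $\bar x=8/3$. The bound state has $x_1=-4/3$. Hence $I_1=I(2.54,1.46)>0.75$.

For $\lambda=0.1$, the last term of Eq. (16) is below $3.3\times10^{-6}$. With $r=e$ and $A=2.92e$, Eq. (14) gives $\delta_k<e^{814-k}$. The derivative $dE/dx$ at the bound state is $9/16$. These numbers give the accuracy quoted after Eq. (20).

For Eq. (23), note that for $\nu>1$,

$$
\|(H+\nu)^{-1}-(H_0+\nu)^{-1}\|=g_\nu\sum_n\frac{E_n}{(E_n+\nu)^2}=-\frac{d\ln g_\nu}{d\nu}.
$$

Integration from 2 to $\mu+2$ gives $\chi=g_2/g_{\mu+2}$, and telescoping gives $g_2<1.01$. Comparison of the sum with an integral gives $\nu\sum_nE_n/(E_n+\nu)^2\le1/\ln2+1/4<2$.

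**Interactions obeying Eq. (6).** For $\mu\ge C/\alpha$, the operator $\beta=R_0^{1/2}BR_0^{1/2}$ has norm at most $\alpha$. The interaction that corresponds to $H_0+zB$ is

$$
V(z)=\mu^2R_0^{1/2}\,z\beta\,(1+z\beta)^{-1}R_0^{1/2}.
$$

Equation (3) therefore holds for $1<r<1/\alpha$, with $A=\mu r\alpha/(1-r\alpha)$.

Inverting $H+\mu\ge(1-\alpha)H_0+\mu-C$ gives

$$
R-R_0\le\sup_{E\ge0}\frac{\alpha E+C}{[(1-\alpha)E+\mu-C]\,(E+\mu)}\le\frac{\alpha}{\mu-C}.
$$

One may thus take $v_-=-\alpha\mu^2/(\mu-C)$. For $\bar x=(1+\alpha)\mu/2$, the right-hand side of Eq. (15) grows like $(1-\alpha)\mu/2$, whereas $x_j\to E_j$.

**Contact interactions.** The resolvent decomposition used here is that of Refs. [19–21]. The estimates are derived directly at finite $\Lambda$. They hold at each fixed total momentum and on the subspace of symmetric wave functions.

In both cases $\omega$ is even and convex, and $\omega(p)\ge|p|^D$. Let $n_p$ be the number of pairs, and let $c_D$ be the volume of the unit ball. Define

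$$
J(\mu)=\int_{|q|\le\Lambda}\frac{d^Dq}{2\omega(q)+\mu},\qquad
\frac1g=J(-m_2),\qquad \frac1{g_\mu}=\frac1g-J(\mu),
$$

where $m_2<2\omega(0)$ is the energy of the two-body bound state at rest. Take $\mu>\max(0,-m_2)$. The quantity $1/g_\mu$ increases with $\Lambda$ to a limit that diverges logarithmically with $\mu$.

Collect the $\tau_a$ into a column $\tau$, and write

$$
g^{-1}-\tau R_0\tau^\dagger=\hat g^{-1}-T ,
$$

where $\hat g$ is diagonal in the pair index and $T$ is off-diagonal. The operator $\hat g$ multiplies by the running coupling at the given pair and spectator momenta. Convexity gives

$$
\omega(p/2+q)+\omega(p/2-q)\ge2\omega(q).
$$

Consequently,

$$
0<\hat g\le g_\mu,\qquad
\|\tau_aR_0\|^2\le\int\frac{d^Dq}{(2|q|^D+\mu)^2}=\frac{c_D}{2\mu}.
$$

To bound $T_{aa'}=\tau_aR_0\tau_{a'}^\dagger$, choose a particle $i$ in $a$ but not in $a'$, and a particle $l$ in $a'$ but not in $a$. Then $R_0\le(|p_i|^D+|p_l|^D)^{-1}$. Apply the Schwarz inequality to $\langle\xi|T_{aa'}|\xi'\rangle$, giving $|\xi|^2$ the weight $(|p_l|/|p_i|)^{D/2}$ and $|\xi'|^2$ the inverse weight.

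The function $\xi$ depends only on the total momentum of the pair $a$ and on the spectator momenta, which include $p_l$. One can therefore integrate over $p_i$ with these held fixed:

$$
\int d^Dp_i\,\frac{(|p_l|/|p_i|)^{D/2}}{|p_i|^D+|p_l|^D}
=c_D\int_0^\infty\frac{du}{\sqrt u\,(1+u)}=\pi c_D .
$$

The factor with $\xi'$ is treated in the same way. Hence $\|T_{aa'}\|\le\pi c_D$ and $\|T\|\le(n_p-1)\pi c_D$.

Choose $\mu$ so that $g_\mu\le1/(4\pi c_Dn_p)$ for all sufficiently large $\Lambda$. Then $\hat g^{-1}-T$ has a positive lower bound, and so does $H+\mu$, by the Birman–Schwinger principle. The resolvent identity gives $V=V(1)$, with

$$
V(z)=-\mu^2R_0\tau^\dagger\sum_{j\ge1}z^j\,\hat g\,(T\hat g)^{j-1}\,\tau R_0,\qquad
\|V(z)\|\le\frac{\mu}{8\pi}\,\frac{|z|}{1-|z|/4}.
$$

This proves Eq. (3) with $r=2$ and $A=\mu/2\pi$, and it allows $v_-=-\mu/6\pi$. The window $H_0<\mu$ has $\bar x=\mu/2$. Levels with $E\le\mu/2$ have $x\le\mu/3<\bar x+v_-$, so they satisfy Eq. (15).
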